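\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\spnewtheorem{hypothesis}{Hypothesis}{\bf}{\it}
\def\sepi{\,|\,}
\def\pa{\mbox{\sl pa}}
\def\nx{\mbox{\sl next}}
\def\cim{\mbox{\sf c}}
\def\DAGk{\mbox{\sf DAGS}_{k}(N)}

\begin{document}

\title{A barrier to subexponential Bayesian network structure learning with two parents per node}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A barrier to subexponential structure learning}
\institute{}
\maketitle

\begin{abstract}
This paper concerns the time needed to find an optimal Bayesian network on $n$ variables when the number of parents of a node is bounded. The known exponential lower bounds rested on the Exponential Time Hypothesis and its strong form. Both have recently been refuted, and many problems solved by dynamic programming over subsets now have $2^{o(n)}$ algorithms.

We show that structure learning can simulate {\em adaptive} access to Boolean variables at a constant number of nodes per access. Specifically, satisfiability of a conjunction of $\rho/\log\rho$ disjunctive normal forms, each with $\rho$ terms of $\log\rho$ literals, over $\rho$ variables reduces to $2^{o(\rho)}$ learning tasks with at most $37\rho$ nodes. This holds for two parents per node, binary data of polynomial size and the BIC criterion.

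Consequently, a $2^{o(n)}$ learning algorithm would give subexponential algorithms for satisfiability of nondeterministic branching programs of linear length and width $p^{1-\varepsilon}$ on $p$ inputs, and for approximate partitioning of $p$ elements by $p^{2}$ given sets of logarithmic size. No such algorithm is known for either problem. The reduction is unconditional, and it gives a $2^{\Omega(n)}$ lower bound if either problem needs exponential time.
\end{abstract}

\section{Introduction}\label{sec.intro}

Our subject is exact score-based learning of {\em Bayesian network} (BN) structure. One is given data on $n$ variables and seeks an acyclic directed graph which maximizes a criterion such as BIC \cite{Sch78}, usually under a bound $k$ on the number of parents. Cussens, Haws and Studen\'{y} \cite{CHS15} treated this task as linear optimization over the family-variable polytope and the characteristic-imset polytope. They showed that many constraints become unnecessary when the objective is {\em score equivalent} (SE). Behind this line of work is the question of how fast the optimum can be found. Dynamic programming takes time $2^{n}$, up to a polynomial factor \cite{KS04,SM06}. Do a small $k$ and an SE criterion allow time $2^{o(n)}$?

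Until recently the accepted answer was negative. The problem is NP-hard for $k=2$ \cite{Chi96}, and reductions of linear size from sparse problems give exponential lower bounds under the Exponential Time Hypothesis (ETH). Harviainen, Rychkova and Koivisto \cite{HRK25} derived the optimality of the base $2$ from the strong form of ETH. This evidence disappeared in October 2026, when subexponential algorithms for $3$-SAT were announced \cite{Ant26,Ope26}; see \cite{Gas26} for a short proof. Subexponential algorithms followed for Hamiltonicity and for set cover with sets of bounded size \cite{KKN26}, for the travelling salesman problem \cite{JMNW26}, and for ordering problems such as pathwidth and bandwidth \cite{Tan26}. Learning with bounded in-degree is an ordering problem built from sets of bounded size, so one may expect it to be next.

The new algorithms have a limitation, however. They handle constraints whose {\em scopes} are known in advance and have small total size \cite[Theorem 1]{Gas26}. A decision tree of depth $\log p$ reads few of its $p$ inputs, but its scope may consist of nearly all of them. Similarly, the subexponential algorithm of Chen, Mao and Zhang \cite{CMZ26} for covering $p$ elements applies to sets of size $o(\log p)$ and stops there.

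We prove that learning with two parents per node already contains this adaptive, logarithmic case, with only a linear increase in size (Theorem~\ref{thm.main}). The reduction does not rely on ETH or on its refutation. The resulting lower bound (Corollary~\ref{cor.lower}) is conditional. Its hypothesis is formulated here and is not an established conjecture.

The idea is that the {\em position} of a single node in a topological order carries $\Theta(\log n)$ bits, and the parent set of the node can depend on this position. A position can therefore serve as an address. The difficulty is that a late position is never worse for a node than an early one, so that a node evades any test it can postpone. We assign the positions through a switching network. They then form a permutation, their sum is constant, and a counting argument forces every test to be made at its proper time. Switching networks go back to Bene\v{s} \cite{Ben64} and are a familiar tool in size-efficient reductions \cite{PS94,CDNW25}. What is particular to our use is that a switch routes two addresses of logarithmic length with a constant number of nodes.
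\smallskip

The paper is organized in this way. Notation is fixed in \S\,\ref{sec.notation}, and the source problem is introduced in \S\,\ref{sec.systems}. The central construction is in \S\,\ref{sec.clock}. Its objective is made score equivalent in \S\,\ref{sec.SE} and realized by binary data in \S\,\ref{sec.BIC}. These steps are combined in \S\,\ref{sec.main} and applied in \S\,\ref{sec.conseq}. A small example is given in \S\,\ref{sec.example}. An auxiliary entropy estimate is left to the appendix (\S\,\ref{sec.entropy}).

\section{Notation and basic concepts}\label{sec.notation}

We write $[m]:=\{1,\ldots,m\}$, and $\log$ is the binary logarithm. Let $N$ be a set of $n\geq 2$ BN variables. The parent set of a node $a$ in a graph $G$ is denoted by $\pa_{G}(a)$, and $\DAGk$ is the set of acyclic directed graphs over $N$ in which all parent sets have at most $k$ elements. A {\em family} is a pair $(a\sepi B)$ with $a\in N$ and $B\subseteq N\setminus\{a\}$. An {\em objective} $o$ assigns a number to each family, with $o(a\sepi\emptyset)=0$. The {\em value} of $G$ is $\sum_{a}o(a\sepi\pa_{G}(a))$.

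The {\em characteristic imset} $\cim_{G}$ \cite{HLS12} is indexed by the sets $T\subseteq N$ with $|T|\geq2$. One has $\cim_{G}(T)=1$ if some $a\in T$ satisfies $T\setminus\{a\}\subseteq\pa_{G}(a)$, and $\cim_{G}(T)=0$ otherwise. By acyclicity there is at most one such $a$. Hence, for any vector $z$, the scalar product $\langle z,\cim_{G}\rangle$ is the value of $G$ for the objective
\begin{equation}
o_{z}(a\sepi B):=\sum_{\emptyset\neq K\subseteq B}z(\{a\}\cup K)\,.
\label{eq.oz}
\end{equation}
These are exactly the SE objectives, that is, those constant on Markov equivalence classes \cite[\S\,9]{CHS15}.

A {\em binary database} $D$ is a list of $d$ rows from $\{-1,1\}^{N}$. Let $H(S)$ be the entropy, in natural logarithms, of its empirical distribution on $S\subseteq N$. Put
$$
I(S):=|S|\ln 2-H(S),\qquad \lambda:=\tfrac12\ln d\,.
$$
The BIC score of $G$ minus that of the empty graph is the value of $G$ for
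\begin{equation}
o_{D}(a\sepi B):=d\cdot\{I(\{a\}\cup B)-I(B)-I(\{a\})\}-\lambda\cdot(2^{|B|}-1)\,.
\label{eq.BIC}
\end{equation}
By {\em $k$-parent learning} we mean the task to find, given a binary database, a graph in $\DAGk$ of maximum BIC score.

\section{Term systems and switching networks}\label{sec.systems}

A {\em literal} is a condition $x_{i}=\beta$ on a Boolean variable, where $\beta\in\{0,1\}$. A {\em term} is a non-empty conjunction of literals.

\begin{definition}[term system, order]\rm\label{def.system} ~\\
A {\em term system} $\Phi$ over the variables $x_{1},\ldots,x_{p}$ consists of non-empty lists $\Phi_{1},\ldots,\Phi_{m}$, each of at most $L$ terms with at most $w$ literals. An assignment {\em satisfies} $\Phi$ if it satisfies some term of every list. Given an integer $\rho\geq4$, the system is {\em of order $\rho$} if
$$
p\leq\rho,\qquad L\leq\rho,\qquad m\cdot w\leq\rho,\qquad m\cdot\log\rho\leq\rho\,.
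$$
\end{definition}

For example, a conjunction of $\lfloor\rho/\log\rho\rfloor$ decision trees of depth $\log\rho$ over $\rho$ variables is a system of order $\rho$. If each list mentions only $O(\log\rho)$ variables altogether, satisfiability can be decided in time $O(2^{\varepsilon\rho})$ for every $\varepsilon>0$ \cite[Theorem~1]{Gas26}. In Definition~\ref{def.system} a list may mention all the variables.
\smallskip

We adopt the following {\em padding conventions}, which do not affect satisfiability. By repeating literals and terms, every term has exactly $w$ literals and every list exactly $L$ terms. Let $M$ be the least power of two with $M\geq\max\{2,\min\{L,m\}\}$. Then $M\leq2L$ and $M\leq 2m\leq\rho$. By repeating a list, we increase the number of lists to the least multiple $\bar m$ of $M$ with $\bar m\geq m$. Then $2\leq\bar m\leq2m$.

The set $[\bar m]$ is divided into {\em blocks} of $M$ consecutive numbers. A {\em block permutation} is a permutation of $[\bar m]$ which maps each block onto itself.

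\begin{definition}[labelling, solution]\rm\label{def.label} ~\\
A {\em labelling} is a map $y:[\bar m]\to[L]$ which is non-decreasing on every block. A {\em solution} of $(\Phi,y)$ consists of an assignment and a block permutation $\pi$ such that, for every $j\in[\bar m]$, the assignment satisfies the term number $y(\pi(j))$ of the list $\Phi_{j}$.
\end{definition}

A labelling says how often each term number is used in a block, without saying which list uses it. This information is cheap enough to be guessed.

\begin{lemma}\rm\label{lem.label}
An assignment satisfies $\Phi$ iff it is part of a solution of $(\Phi,y)$ for some labelling $y$. A system of order $\rho$ has at most $(2e\log\rho)^{2\rho/\log\rho}=2^{o(\rho)}$ labellings.
\end{lemma}

\begin{proof}
The assignment in a solution clearly satisfies $\Phi$. Conversely, suppose that an assignment satisfies the term number $t_{j}$ of $\Phi_{j}$ for every $j$. Sort each block by $t_{j}$, let $\pi(j)$ be the new place of $j$, and put $y(\pi(j)):=t_{j}$.

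The number of labellings is
$$
\binom{M+L-1}{M}^{\bar m/M}\leq\bigl(e(1+L/M)\bigr)^{\bar m}\leq(2e\rho/m)^{2m},
$$
because $L/M\leq\max\{1,L/m\}\leq\rho/m$. The last expression increases with $m$ for $m\leq\rho$, and $m\leq\rho/\log\rho$. \qed
\end{proof}

We use the rearrangeability theorem of Bene\v{s} \cite{Ben64} in the following form. If $M\geq2$ is a power of two, one can construct in polynomial time a sequence of at most $M\log M$ transpositions of $[M]$ such that every permutation of $[M]$ is the product of a subsequence.

Applying this to every block gives transpositions $\tau_{1},\ldots,\tau_{q}$ of $[\bar m]$, called {\em switches}, with
\begin{equation}
q\leq\bar m\log M\leq2\rho\,.
\label{eq.q}
\end{equation}
For $\sigma\in\{0,1\}^{q}$, let $\pi^{\sigma}_{0}$ be the identity and put $\pi^{\sigma}_{t}:=\tau_{t}^{\sigma_{t}}\circ\pi^{\sigma}_{t-1}$ for $t\in[q]$. The maps $\pi^{\sigma}_{q}$ are exactly the block permutations.

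\section{The clock construction}\label{sec.clock}

It is convenient to begin with prescribed parent sets and with costs in place of scores.

\begin{definition}[restricted instance]\rm\label{def.restricted} ~\\
A {\em restricted instance} consists of a node set $V$, an integer {\em budget} $\kappa\geq0$ and, for each $v\in V$, a collection of {\em allowed} sets $B\subseteq V\setminus\{v\}$ with $|B|\leq2$. Each allowed set has a cost in $\{0,\ldots,\kappa\}$. An acyclic directed graph over $V$ is {\em feasible} if all its parent sets are allowed and their total cost is at most $\kappa$.
\end{definition}

Fix a padded system $\Phi$ and a labelling $y$. Introduce a new Boolean variable $x_{p+t}$ for each switch $\tau_{t}$, and put
$$
r:=p+q,\qquad \kappa_{0}:=w\cdot\sum_{j=1}^{\bar m}(\bar m-j),\qquad Q:=\kappa_{0}+1,\qquad \kappa:=rQ+\kappa_{0}\,.
$$
The set $V$ consists of the following nodes:
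\begin{itemize}
\item {\em literal nodes} $x_{i}^{0},x_{i}^{1}$ and {\em selectors} $g_{i}$, for $i\in[r]$;
\item {\em clock nodes} $h_{1},\ldots,h_{\bar m}$, where we also write $h_{0}:=g_{r}$;
\item {\em switch nodes} $s_{t,u}$, for $t\in[q]$ and each of the two numbers $u$ moved by $\tau_{t}$;
\item {\em chain nodes} $e_{u,i}$ and {\em readers} $f_{u,i}$, for $u\in[\bar m]$ and $i\in[w]$.
\end{itemize}
The node $x_{i}^{\beta}$ represents the literal $x_{i}=\beta$. Let $\ell(j,u,i)$ be the node representing the $i$-th literal of the term number $y(u)$ of $\Phi_{j}$. For $u\in[\bar m]$ and $0\leq t\leq q$, put $\nx(u,t):=s_{t',u}$, where $t'>t$ is the least index such that $\tau_{t'}$ moves $u$. If there is no such index, put $\nx(u,t):=e_{u,1}$.

The allowed parent sets and their costs are as follows.
$$
\begin{array}{l@{\qquad}l@{\qquad}l}
\mbox{node} & \mbox{allowed parent set} & \mbox{cost}\\ \hline
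x_{i}^{\beta} & \emptyset & Q\\
 & \{h_{\bar m}\} & 0\\
g_{i} & \{g_{i-1},\,x_{i}^{\beta}\}\ \mbox{ for }\beta\in\{0,1\} & 0\\
h_{j},\ j\geq1 & \{h_{j-1},\,\nx(j,0)\} & 0\\
s_{t,u} & \{x_{p+t}^{0},\,\nx(u,t)\} & 0\\
 & \{x_{p+t}^{1},\,\nx(\tau_{t}(u),t)\} & 0\\
e_{u,i} & \{f_{u,i},\,e_{u,i+1}\} & 0\\
f_{u,i} & \{h_{j-1},\,\ell(j,u,i)\}\ \mbox{ for $j$ in the block of $u$} & \bar m-j
\end{array}
$$
The undefined nodes $g_{0}$ and $e_{u,w+1}$ are omitted from these sets. By \eqref{eq.q} and Definition~\ref{def.system},
\begin{equation}
|V|=3p+5q+\bar m+2\bar mw\leq3\rho+10\rho+\rho+4\rho=18\rho\,.
\label{eq.size}
\end{equation}
A reader has $M\leq 2L$ allowed sets, and any other node has at most two.

\begin{lemma}\rm\label{lem.clock}
This restricted instance has a feasible graph iff $(\Phi,y)$ has a solution. A solution can be read off from any feasible graph in polynomial time.
\end{lemma}

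\begin{proof}
First, let a solution with permutation $\pi$ be given. Choose $\sigma$ with $\pi^{\sigma}_{q}=\pi$ and extend the assignment by $x_{p+t}:=\sigma_{t}$. Give the true literal nodes the empty parent set, and the false ones the parent $h_{\bar m}$. Give each selector and each switch node the allowed set containing a true literal node. Give the reader $f_{\pi(j),i}$ the set indexed by $j$; its literal is true by Definition~\ref{def.label}. The remaining nodes have no choice. The total cost is $rQ+\kappa_{0}=\kappa$.

Say that $s_{t,u}$ lies {\em on the route of $j$} if $\pi^{\sigma}_{t-1}(j)=u$. Each switch node lies on exactly one route. The second parent of such a node is $\nx(\pi^{\sigma}_{t}(j),t)$, which is either a switch node on the same route with a larger index $t$, or the node $e_{\pi(j),1}$. Likewise, $\nx(j,0)$ lies on the route of $j$ or equals $e_{\pi(j),1}$.

Now list the true literal nodes and then $g_{1},\ldots,g_{r}$. Next, for $j=1,\ldots,\bar m$, list the readers $f_{\pi(j),i}$, the nodes $e_{\pi(j),w},\ldots,e_{\pi(j),1}$, the switch nodes on the route of $j$ by decreasing $t$, and $h_{j}$. Finish with the false literal nodes. Every node comes after its parents, so the graph is acyclic.
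\smallskip

Conversely, let $G$ be feasible. Let $A_{j}$ consist of $h_{j}$ and its ancestors. As $h_{0}\to h_{1}\to\cdots\to h_{\bar m}$ is a path in $G$, one has $A_{0}\subseteq\cdots\subseteq A_{\bar m}$.

We begin with the assignment. A literal node in $A_{\bar m}$ cannot have the parent $h_{\bar m}$, so it costs $Q$. Every selector is in $A_{0}$, and hence $A_{\bar m}$ contains at least one literal node of each variable. Since $(r+1)Q>\kappa$, it contains exactly one. Declare these literals true, and let $\sigma_{t}$ be the resulting value of $x_{p+t}$. The literal nodes cost at least $rQ$, and therefore
\begin{equation}
\mbox{the readers cost at most $\kappa_{0}$ in total.}
\label{eq.budget}
\end{equation}

The next step is to show, for each $j\in[\bar m]$ and by induction on $t$, that
\begin{equation}
\nx(\pi^{\sigma}_{t}(j),t)\in A_{j}\qquad\mbox{for }t=0,\ldots,q.
\label{eq.route}
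\end{equation}
For $t=0$ this node is a parent of $h_{j}$. Let $t\geq1$ and $u:=\pi^{\sigma}_{t-1}(j)$. If $\tau_{t}$ does not move $u$, the node in \eqref{eq.route} is the same as for $t-1$. Otherwise $s_{t,u}=\nx(u,t-1)$ belongs to $A_{j}$, and so do its parents. Its literal parent is then true, that is, it equals $x_{p+t}^{\sigma_{t}}$. By the table, its other parent is $\nx(\pi^{\sigma}_{t}(j),t)$. This proves \eqref{eq.route}.

Put $\pi:=\pi^{\sigma}_{q}$. By \eqref{eq.route}, $e_{\pi(j),1}\in A_{j}$. Following the chain nodes, we see that every reader $f_{\pi(j),i}$ is an ancestor of $h_{j}$. Suppose that this reader uses the allowed set indexed by $j'$. Then $j'\leq j$, since otherwise $G$ contains the cycle
$$
h_{j}\to\cdots\to h_{j'-1}\to f_{\pi(j),i}\to\cdots\to h_{j}\,.
$$
Thus the reader costs at least $\bar m-j$. Since $\pi$ is a permutation, these bounds concern distinct readers, and their sum is $\kappa_{0}$. By \eqref{eq.budget}, all of them are tight, that is, $j'=j$ in every case.

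It follows that $\ell(j,\pi(j),i)$ is a parent of $f_{\pi(j),i}$. This literal node lies in $A_{\bar m}$ and is therefore true, for all $j$ and $i$. Hence the assignment and $\pi$ form a solution. \qed
\end{proof}

\section{Passage to score equivalent objectives}\label{sec.SE}

The costs in \S\,\ref{sec.clock} depend on the directions of the arrows. To obtain an SE objective, we turn every allowed family into an immorality.

\begin{lemma}\rm\label{lem.SE}
Given a restricted instance with $F$ allowed families, one can construct a set $N$ of $2|V|+3$ nodes, positive integers $U$ and $P=O((F+|V|)(\kappa+1))$, and an integer vector $z$ with components in $[-P,P]$, such that:
\begin{itemize}
\item[(i)] if there is a feasible graph, some graph over $N$ with at most two parents per node has value at least $U$ for $o_{z}$;
\item[(ii)] any acyclic directed graph over $N$ of value at least $U$ yields a feasible graph;
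\item[(iii)] apart from $F+|V|$ families, every family with $B\neq\emptyset$ has $o_{z}(a\sepi B)\leq-1$.
\end{itemize}
Here $z(T)=-P$ for $|T|\geq4$. The other components, and the graph in (ii), are computable in polynomial time.
\end{lemma}

\begin{proof}
Take a copy $v'$ of each $v\in V$ and three new nodes $\star_{0},\star_{1},\star_{2}$. Let $N$ be the union of two {\em sides},
$$
V\cup\{\star_{0}\}\qquad\mbox{and}\qquad\{v':v\in V\}\cup\{\star_{1},\star_{2}\}\,.
$$
We call the following families {\em designated}. The family $(v'\sepi\{v,\star_{0}\})$ is designated, with cost $0$. An allowed set $\{b,c\}$, $\{b\}$ or $\emptyset$ of $v$ gives a designated family of the same cost, with the child $v$ and the parent set $\{b',c'\}$, $\{b',\star_{1}\}$ or $\{\star_{1},\star_{2}\}$, respectively. Among the three nodes of a designated family, the child is the only one on its side. In particular, the triple determines the family.

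Put $R:=\kappa+1$. Define $z(T):=-1$ if $T$ is a pair meeting both sides, and $z(T):=R+2-\gamma$ if $T$ is the triple of a designated family of cost $\gamma$. Let $P-1$ be the sum of the positive values just defined, and put $z(T):=-P$ for all other $T$.

By \eqref{eq.oz}, a designated family of cost $\gamma$ has $o_{z}=R-\gamma\in[1,R]$. Consider any other family $(a\sepi B)$ with $B\neq\emptyset$. If $|B|=1$, it has $o_{z}\in\{-1,-P\}$. If $|B|\geq2$, the sum \eqref{eq.oz} contains a summand $-P$. Indeed, either $|B|\geq3$, or some parent is on the side of $a$, or $\{a\}\cup B$ is a triple which belongs to no designated family. The positive summands total at most $P-1$, which gives (iii).

Put $U:=2|V|R-\kappa=(2|V|-1)R+1$. Only $2|V|$ nodes have designated families. By (iii), in a graph of value at least $U$ all of them use one, and the total cost of these families is at most $\kappa$. The corresponding allowed sets define a graph over $V$. This graph is acyclic, because each of its arrows $b\to v$ comes from a path $b\to b'\to v$. This proves (ii).

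For (i), use the designated families corresponding to a feasible graph, and leave $\star_{0},\star_{1},\star_{2}$ without parents. A topological order is obtained by listing these three nodes first and inserting each $v'$ directly after $v$. The value is at least $U$. \qed
\end{proof}

\section{Realization by the BIC criterion}\label{sec.BIC}

In this section we show that, under a fixed bound on the number of parents, any SE objective with small integer coefficients is nearly proportional to the BIC objective of a small database.

\begin{lemma}\rm\label{lem.BIC}
Fix $k\geq2$. Let $P\geq1$ be an integer and $z$ an integer vector with components in $[-P,P]$. In time polynomial in $n$ and $P$, one can construct a binary database $D$ over $N$ such that
\begin{equation}
\Bigl|\,\frac{P}{\lambda}\cdot o_{D}(a\sepi B)-o_{z}(a\sepi B)\,\Bigr|\leq\frac{1}{3n}
\qquad\mbox{whenever }|B|\leq k.
\label{eq.approx}
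\end{equation}
In particular, every BIC-optimal graph in $\DAGk$ maximizes $\langle z,\cim_{G}\rangle$ over $\DAGk$.
\end{lemma}

\begin{proof}
For $T\subseteq N$, let $\chi_{T}$ denote the product of the entries of a row in the columns $T$. We start from the standard construction of limited independence \cite{Jof74}. Identify $N$ with a subset of a field of characteristic two with fewer than $2n$ elements, and fix a non-zero ${\mathbb F}_{2}$-linear functional $\psi$ on this field. For every polynomial $\varphi$ of degree at most $2k+1$, take the row with entries $(-1)^{\psi(\varphi(a))}$, $a\in N$. This gives a list $\Omega$ of $\omega\leq(2n)^{2k+2}$ rows. By interpolation, $\chi_{T}$ has mean zero on $\Omega$ whenever $1\leq|T|\leq2k+2$.

For $2\leq|T|\leq k+1$, let $\Omega_{T}$ consist of two copies of every row of $\Omega$ with $\chi_{T}=1$. It has $\omega$ rows. If $1\leq|T'|\leq k+1$, the mean of $\chi_{T'}$ on $\Omega_{T}$ equals the mean of $(1+\chi_{T})\chi_{T'}$ on $\Omega$. This is $1$ for $T'=T$ and $0$ otherwise.

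Put
$$
X:=2^{3k+12}\,n^{k+1}P\,\omega,\qquad Y:=X^{4},\qquad d:=Y\omega,\qquad \vartheta:=\sqrt{2\ln d/d}\,.
$$
As $2\ln d\leq\sqrt d$ and $\omega\leq Y$, one has $1/Y\leq\vartheta\leq1/X$. For $2\leq|T|\leq k+1$, define
$$
\theta^{*}_{T}:=\sqrt{\frac{\ln d}{d}\Bigl(1+\frac{z(T)}{P}\Bigr)}\in[0,\vartheta],
\qquad\mbox{so that}\qquad
\frac d2\,(\theta^{*}_{T})^{2}-\lambda=\frac{\lambda}{P}\,z(T)\,.
$$
Compute non-negative integers $\mu_{T}$ with $|\mu_{T}-Y\theta^{*}_{T}|\leq1$, and put $\theta_{T}:=\mu_{T}/Y\leq2\vartheta$. Then $\sum_{T}\mu_{T}\leq2n^{k+1}\vartheta Y\leq Y$.

Let $D$ consist of $\mu_{T}$ copies of $\Omega_{T}$ for each $T$, and of $Y-\sum_{T}\mu_{T}$ copies of $\Omega$. It has $d$ rows. The mean of $\chi_{T}$ on $D$ is $\theta_{T}$ for $2\leq|T|\leq k+1$, and zero for $|T|=1$. In particular, $I(\{a\})=0$. By Lemma~\ref{lem.entropy} in \S\,\ref{sec.entropy},
$$
\Bigl|\,I(S)-\frac12\sum_{T\subseteq S,\ |T|\geq2}\theta_{T}^{2}\,\Bigr|\leq(2^{k+2}\vartheta)^{3}\qquad\mbox{for }|S|\leq k+1\,.
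$$
Substituting this into \eqref{eq.BIC} shows that $o_{D}(a\sepi B)$ differs from
$$
\sum_{\emptyset\neq K\subseteq B}\Bigl(\frac d2\,\theta_{\{a\}\cup K}^{2}-\lambda\Bigr)
$$
by at most $2d\,(2^{k+2}\vartheta)^{3}=2^{3k+8}\vartheta\ln d$. Replacing $\theta$ by $\theta^{*}$ changes each summand by at most $\frac d2\cdot\frac1Y\cdot3\vartheta=\frac32\omega\vartheta$, and turns the sum into $\frac{\lambda}{P}\,o_{z}(a\sepi B)$. The total error is thus at most $2^{3k+10}\omega\vartheta\lambda$. Since $\vartheta\leq1/X$, this gives \eqref{eq.approx}.

By \eqref{eq.approx}, the rescaled BIC value of any $G\in\DAGk$ is within $1/3$ of the integer $\langle z,\cim_{G}\rangle$. The last claim follows. \qed
\end{proof}

\section{The main reduction}\label{sec.main}

We can now combine the three constructions.

\begin{theorem}\label{thm.main}
Fix $k\geq2$. Given a term system $\Phi$ of order $\rho$, one can list $2^{O(\rho\log\log\rho/\log\rho)}$ binary databases, deterministically and in polynomial time for each, with these properties:
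\begin{itemize}
\item[(a)] each has at most $37\rho$ variables and $\rho^{O(k)}$ rows;
\item[(b)] in each, only $O(\rho L)$ families with $1\leq|B|\leq k$ score at least as well as the empty parent set;
\item[(c)] if $\Phi$ is satisfiable, then for at least one of the databases every BIC-optimal graph with at most $k$ parents per node yields a satisfying assignment in polynomial time.
\end{itemize}
Consequently, if $k$-parent learning can be done in time $2^{\delta n}(nd)^{O(1)}$, then term systems of order $\rho$ can be solved in time $2^{(37\delta+o(1))\rho}$. This holds both for deterministic and for randomized algorithms.
\end{theorem}

\begin{proof}
For each labelling $y$, form the restricted instance of \S\,\ref{sec.clock}, and apply Lemma~\ref{lem.SE} and then Lemma~\ref{lem.BIC}. The number of databases is bounded by Lemma~\ref{lem.label}. By \eqref{eq.size}, $n\leq36\rho+3\leq37\rho$. Further, $F=O(\rho L)$ and $\kappa=O(\rho^{3})$, so $P$ is polynomial in $\rho$. This gives (a). Lemma~\ref{lem.SE}(iii) and \eqref{eq.approx} give (b).

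If $\Phi$ is satisfiable, some $(\Phi,y)$ has a solution by Lemma~\ref{lem.label}. For this $y$, Lemmas~\ref{lem.clock} and~\ref{lem.SE}(i) show that the maximum of $\langle z,\cim_{G}\rangle$ over $\DAGk$ is at least $U$. By Lemma~\ref{lem.BIC}, every BIC-optimal graph attains the maximum. Lemmas~\ref{lem.SE}(ii) and~\ref{lem.clock} convert it into a satisfying assignment, which proves (c).

To solve $\Phi$, run the learning algorithm on every database and check each assignment obtained. An unsatisfiable system is never accepted. For a satisfiable one, it is enough that the single run on the database from (c) succeeds. \qed
\end{proof}

A family which scores worse than the empty parent set occurs in no optimal graph, and its variable can be removed from the integer program. By (b), if $L\leq\rho^{\varepsilon}$, only $O(\rho^{1+\varepsilon})$ family variables remain after this standard pruning.
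\smallskip

To turn Theorem~\ref{thm.main} into a lower bound one needs an assumption.

\begin{hypothesis}\label{hyp}
For some $\delta_{0}>0$, no randomized algorithm with bounded error decides the satisfiability of term systems of order $\rho$ in time $O(2^{\delta_{0}\rho})$.
\end{hypothesis}

\begin{corollary}\rm\label{cor.lower}
Under Hypothesis~\ref{hyp}, there is $\delta>0$ such that, for every $k\geq2$, $k$-parent learning cannot be done in time $2^{\delta n}(nd)^{O(1)}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm.main} with $\delta:=\delta_{0}/38$. \qed
\end{proof}

\section{Consequences for branching programs and set partitioning}\label{sec.conseq}

We now reduce two familiar problems to term systems of linear order. Exponential hardness of either of them, for randomized algorithms, therefore implies Hypothesis~\ref{hyp}. A problem with size parameter $p$ is called {\em subexponential} if, for every $\delta>0$, it can be solved in time $2^{\delta p}$ times a polynomial in the length of the input. For $k$-parent learning the parameter is $n$.

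A {\em nondeterministic branching program} is a layered directed graph with a start node in the first layer and an accepting node in the last. Each node has at most two arcs, leading to the next layer, and an arc may carry a literal. An input is accepted if it satisfies all the literals on some path from the start node to the accepting node. The {\em length} is the number of arcs on such a path, and the {\em width} is the size of the largest layer. Nothing is assumed about the order in which the variables are read or about repeated reads. Programs of linear length are the usual model of linear time with random access to the input \cite{Ajt05}.

\begin{theorem}\label{thm.BP}
Suppose that $k$-parent learning is subexponential for some $k\geq2$. Then, for all $C,\varepsilon>0$, satisfiability of nondeterministic branching programs with $p$ inputs, length at most $Cp$ and width at most $p^{1-\varepsilon}$ is subexponential.
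\end{theorem}

\begin{proof}
We may assume that $p$ is large. Cut the program into $m=O(p/\log p)$ consecutive segments of length at most $\varepsilon\log p$. For each of the $m+1$ boundary layers, introduce $\lceil\log p\rceil$ new variables to name one of its nodes.

The list $\Phi_{j}$ has one term for every path across the $j$-th segment. The term consists of the literals on the path and the literals naming its two ends. In the first segment only paths from the start node are taken, and in the last only paths to the accepting node. If some list is empty, the program accepts nothing.

Satisfied terms of consecutive lists name the same boundary node, so their paths can be joined. Hence the system is satisfiable iff the program is. It has $O(p)$ variables, $w=O(\log p)$, and $L\leq p^{1-\varepsilon}2^{\varepsilon\log p}=p$. Thus it is of order $O(p)$, and Theorem~\ref{thm.main} applies. \qed
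\end{proof}

The second problem concerns sets of logarithmic size. This is the range of sizes in the Log-Set Cover Conjecture of Krauthgamer and Trabelsi \cite{KT19}, which \cite{CMZ26} leaves open.

\begin{theorem}\label{thm.partition}
Suppose that $k$-parent learning is subexponential for some $k\geq2$. Then, for all $c>0$ and $0<\gamma<1$, the following task has a randomized subexponential algorithm. One is given at most $p^{2}$ subsets of $[p]$, all of the same size $s\geq c\log p$, some of which partition $[p]$. The task is to find $p/s$ of them which cover at least $(1-\gamma)p$ elements.
\end{theorem}

\begin{proof}
Put $m:=p/s$ and $b:=\lceil(2/c+1)/\gamma\rceil$. Give each element $v\in[p]$ a vector $x_{v}$ of $b$ Boolean variables. For each $j\in[m]$, each given set $S$ and each $v\in S$, draw $\xi(j,S,v)\in\{0,1\}^{b}$ uniformly and independently. Let $\Theta(j,S)$ be the term stating that $x_{v}=\xi(j,S,v)$ for all $v\in S$.

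Fix given sets $S_{1},\ldots,S_{m}$. An element which lies in $i\geq1$ of them receives $i$ independent strings, and these agree with probability $2^{-b(i-1)}$. Since $\sum_{j}|S_{j}|=p$, the terms $\Theta(j,S_{j})$ are jointly satisfiable with probability
$$
2^{-b\,(p-|S_{1}\cup\cdots\cup S_{m}|)}.
$$
For a partition this is $1$. There are at most $p^{2m}\leq2^{2p/c}$ tuples of sets. Thus, except with probability $2^{2p/c-b\gamma p}\leq2^{-p}$, every jointly satisfiable tuple covers at least $(1-\gamma)p$ elements.

Divide the given sets into at most $p$ numbered non-empty groups of at most $p$ sets. For every non-decreasing map from $[m]$ to the groups, form the system in which $\Phi_{j}$ lists the terms $\Theta(j,S)$ with $S$ in the group assigned to $j$. There are at most $(2ep/m)^{m}=2^{o(p)}$ such maps. Sorting the sets of a partition by their groups shows that one of the systems is satisfiable. For large $p$, each system is of order $bp$. By Theorem~\ref{thm.main} we find a satisfying assignment in subexponential time. A satisfied term from each list then gives the required sets. \qed
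\end{proof}

\section{A simple illustrating example}\label{sec.example}

The smallest case shows why the two nodes of a switch have to read a common variable.

\begin{example}\rm
Let $\Phi_{1}$ consist of the single term $x_{1}=1$, and $\Phi_{2}$ of the single term $x_{1}=0$. This system is unsatisfiable. We have $\bar m=M=2$, and we use one switch, with the variable $x_{2}$. Then $\kappa_{0}=1$, $Q=2$ and $\kappa=5$. Each of the two readers may choose
$$
\{h_{0},x_{1}^{1}\}\ \mbox{ at cost }1\qquad\mbox{or}\qquad\{h_{1},x_{1}^{0}\}\ \mbox{ at cost }0\,.
$$
Suppose that a feasible graph exists. Whatever the value of $x_{2}$, the clock nodes $h_{1}$ and $h_{2}$ are routed to different readers. The reader of $h_{1}$ must take the first set. The budget forces the other one to take the second set. Both literal nodes of $x_{1}$ and one literal node of $x_{2}$ are then ancestors of $h_{2}$. They cost $6>\kappa$, a contradiction.

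If the two switch nodes could choose their outputs independently, both could lead to the same reader. The other reader could then be placed after $h_{2}$, where it obtains $x_{1}^{0}$ for free. The list $\Phi_{2}$ would never be tested.
\end{example}

\section{Conclusions}\label{sec.conclusion}

We have shown that a Bayesian network with two parents per node can test a system of adaptive constraints with a number of nodes linear in its order (Lemma~\ref{lem.clock}). Score equivalence does not remove this ability (Lemma~\ref{lem.SE}), and neither does the requirement that the scores come from binary data through BIC (Lemma~\ref{lem.BIC}). A subexponential learning algorithm would therefore solve all term systems in subexponential time (Theorem~\ref{thm.main}). With them it would solve the problems in Theorems~\ref{thm.BP} and~\ref{thm.partition}, for which we know of no subexponential algorithm. This applies to any method, whether polyhedral, algebraic or based on dynamic programming.

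The result is a barrier and does not finally settle the complexity of the problem. Hypothesis~\ref{hyp} may turn out to be false, as ETH did. We have not derived it from the Log-Set Cover Conjecture, because Theorem~\ref{thm.partition} gives only an approximate partition and admits only $p^{2}$ sets. We have not proved a converse reduction either. Finally, the factor $37$ means that the reduction says nothing on whether the base $2$ of dynamic programming is optimal for a fixed number of parents.

\begin{thebibliography}{99}

\bibitem{Ajt05} Ajtai, M.: A non-linear time lower bound for Boolean branching programs. Theory of Computing 1, 149--176 (2005)

\bibitem{Ant26} Anthropic: A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, Hexagon:2610.00577 (2026)

\bibitem{Ben64} Bene\v{s}, V.E.: Optimal rearrangeable multistage connecting networks. Bell System Technical Journal 43, 1641--1656 (1964)

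\bibitem{CMZ26} Chen, L., Mao, Y., Zhang, G.: Refuting the Set Cover Conjecture via decision sparsification. arXiv:2612.05587

\bibitem{Chi96} Chickering, D.M.: Learning Bayesian networks is NP-complete. In: Learning from Data, pp. 121--130. Springer (1996)

\bibitem{CDNW25} Curticapean, R., D\"{o}ring, S., Neuen, D., Wang, J.: Can you link up with treewidth? In: Proceedings of STACS (2025)

\bibitem{CHS15} Cussens, J., Haws, D., Studen\'{y}, M.: Polyhedral aspects of score equivalence in Bayesian network structure learning. arXiv preprint (2015); Mathematical Programming 164, 285--324 (2017)

\bibitem{Gas26} Gaspers, S.: A refutation of \#ETH via Ring CSPs, and its algorithmic consequences. arXiv:2612.34699

\bibitem{HRK25} Harviainen, J., Rychkova, K., Koivisto, M.: Quantum speedups for Bayesian network structure learning. In: Proceedings of UAI (2025)

\bibitem{HLS12} Hemmecke, R., Lindner, S., Studen\'{y}, M.: Characteristic imsets for learning Bayesian network structure. International Journal of Approximate Reasoning 53, 1336--1349 (2012)

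\bibitem{JMNW26} Jabal Ameli, A., Mohrin, N., Nederlof, J., Wang, S.: A subexponential-time algorithm for the traveling salesperson problem. arXiv:2612.27184

\bibitem{Jof74} Joffe, A.: On a set of almost deterministic $k$-independent random variables. Annals of Probability 2, 161--162 (1974)

\bibitem{KKN26} Koana, T., Kumabe, S., Nederlof, J.: Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927

\bibitem{KS04} Koivisto, M., Sood, K.: Exact Bayesian structure discovery in Bayesian networks. Journal of Machine Learning Research 5, 549--573 (2004)

\bibitem{KT19} Krauthgamer, R., Trabelsi, O.: The Set Cover Conjecture and subgraph isomorphism with a tree pattern. In: Proceedings of STACS (2019)

\bibitem{Ope26} OpenAI: The Exponential Time Hypothesis is false. Preprint, github.com/openai/math (2026)

\bibitem{PS94} Polishchuk, A., Spielman, D.A.: Nearly-linear size holographic proofs. In: Proceedings of STOC, pp. 194--203 (1994)

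\bibitem{Sch78} Schwarz, G.: Estimating the dimension of a model. Annals of Statistics 6, 461--464 (1978)

\bibitem{SM06} Silander, T., Myllym\"{a}ki, P.: A simple approach for finding the globally optimal Bayesian network structure. In: Proceedings of UAI, pp. 445--452 (2006)

\bibitem{Tan26} Tan, J.: Subexponential algorithms for vertex-ordering problems. arXiv:2612.48266

\end{thebibliography}

\appendix
\normalsize

\section{An entropy estimate}\label{sec.entropy}

\begin{lemma}\rm\label{lem.entropy}
Let $\theta_{T}$ denote the mean of $\chi_{T}$ on a binary database, and let $S\subseteq N$. If $\sum_{\emptyset\neq T\subseteq S}|\theta_{T}|\leq\eta\leq\frac12$, then
$$
\Bigl|\,I(S)-\frac12\sum_{\emptyset\neq T\subseteq S}\theta_{T}^{2}\,\Bigr|\leq\eta^{3}\,.
$$
\end{lemma}

\begin{proof}
Let ${\mathbb E}$ denote the mean with respect to the uniform distribution on $\{-1,1\}^{S}$. The functions $\chi_{T}$, $T\subseteq S$, form an orthonormal basis. Hence the empirical distribution has density $1+f$, where $f=\sum_{\emptyset\neq T\subseteq S}\theta_{T}\chi_{T}$. Then
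$$
|f|\leq\eta,\qquad{\mathbb E}f=0,\qquad{\mathbb E}f^{2}=\sum_{\emptyset\neq T\subseteq S}\theta_{T}^{2},\qquad I(S)={\mathbb E}\,(1+f)\ln(1+f)\,.
$$
On $[-\frac12,\frac12]$, the third derivative of $(1+x)\ln(1+x)$ is at most $4$ in absolute value. Taylor's theorem gives $|(1+x)\ln(1+x)-x-x^{2}/2|\leq|x|^{3}$ on this interval. Substituting $f$ and taking the mean completes the proof. \qed
\end{proof}

\end{document}
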